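\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}

\title{Sharp conditions for identifying causal effects in confounded time series without a negative control outcome}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Double negative control adjustment for unmeasured confounding requires a recorded variable that neither affects the exposure nor is affected by it. In longitudinal and time-series studies there may be none, because the exposure responds to whatever has been recorded. We consider a hidden Markov confounder with $k$ states, an exposure with $a$ levels and an outcome with $m$ levels, and we place no restriction on how the exposure depends on the confounder and the past. We show that causal effects are generically identified from the exposure and outcome series alone if and only if $(a-1)k\le am-2$ and the exposure responds to the past at a lag of two or more. Six consecutive periods then identify the outcome distribution under every exposure regime. If either condition fails, even an infinite series does not give generic identification. For a binary exposure the confounder can thus have $2m-2$ states, almost twice as many as the outcome has levels. Identification is achieved by constructing negative control outcomes from the data and solving a bridge equation, under a rank condition that involves only observed variables. We also allow for direct lagged effects, and we give an estimator that attains the root-$n$ rate from a single series without stationarity of the exposure mechanism.
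\end{abstract}

\section{Introduction}
Observational studies with repeated measurements are a main source of evidence about exposures that change over time. Two difficulties typically occur together. The exposure depends on an unmeasured condition, such as disease severity, that also drives the outcome. It also responds to earlier outcomes, which is known as feedback. The g-formula of \citet{robins86} accommodates arbitrary feedback but no unmeasured confounding.

Proximal inference accommodates unmeasured confounding by means of a negative control exposure and a negative control outcome \citep{mgt,shi20,cui24}. \citet{miao} develop the confounding bridge approach to this design. They observe that a time series can supply its own controls, namely a future exposure and a past outcome, so that a confounded effect is recovered from the exposure and outcome alone. However, this construction excludes feedback, and later work restricts the exposure mechanism in related ways. \citet{ying} and \citet{cui26} require proxies that do not affect the exposure; the latter report bias in simulations when past outcomes do affect it. Results on partially observed Markov decision processes let the exposure depend on the past only through the current state \citep{tennenholtz,nair,shi22,bennett}. Nonparametric results for panel data assume Markov feedback \citep{ks,hushum,deaner}. \citet{bdg25} leave feedback unrestricted, but work with a time-constant confounder and a parametric outcome model; for binary outcomes, identification can fail in that setting \citep{bdg23}. To our knowledge, it has not been established whether an exposure and outcome series can identify causal effects when the confounder evolves and nothing is assumed about the exposure mechanism.

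In this paper, we settle the generic form of this question for a categorical confounder. The confounder follows an unknown Markov kernel and can be affected by past exposures and outcomes. Every recorded variable may affect all later exposures. We find that feedback, although it invalidates the usual negative controls, is itself a source of identification, and we determine exactly how many confounder states it can handle and how far back it must reach.

Several ingredients have precedents. In linear models, an autoregressive latent variable can be removed by quasi-differencing with lagged instruments \citep{bb}. \citet{tien} combines a confounded instrument with a known negative control outcome. The moment restrictions we use are analogues, for an evolving confounder, of the feedback-robust moments of \citet{bdg25}; here they have to be learned from the data. Our rank condition is in the spirit of persistency of excitation \citep{willems}, our identifying formula is an observable operator representation \citep{jaeger}, and we use generic identification in the sense of \citet{amr}.

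Section 2 introduces the model. In Section 3, we identify the effects of all exposure regimes under a rank condition on the observed distribution. Section 4 contains the main result, Theorem \ref{thm:main}, which gives necessary and sufficient conditions for generic identification. Section 5 concerns estimation, and Section 6 discusses the scope of the results. All proofs are in the Supplementary Material at the end.

\section{Definition and examples of constructed negative control outcomes}
Let $X_t\in\{0,\ldots,a-1\}$, $Y_t\in\{0,\ldots,m-1\}$ and $U_t\in\{1,\ldots,k\}$ denote the exposure, the outcome and the unmeasured confounder in period $t$, with $a,m,k\ge2$. The outcome may encode everything that is recorded in the period after the exposure. The observation $O_t=(X_t,Y_t)$ takes $q=am$ values, and $o$ always stands for a pair $(x,y)$.

To allow for direct lagged effects, we fix $p\ge0$ and let $V_t=(O_{t-p},\ldots,O_{t-1})$. We write $v*o$ for the value of $V_{t+1}$ when $V_t=v$ and $O_t=o$. On a first reading one may take $p=0$ and ignore $v$; this is the case described in the abstract. The observed history is $H_t=(V_1,O_1,\ldots,O_{t-1})$. An increasing sequence of $\sigma$-fields $\F_t$ represents everything that precedes $X_t$, including $H_t$, $U_t$ and any other unmeasured variables. We write $\one$ for a vector of ones, $e_u$ for the $u$th unit vector and $I(\cdot)$ for an indicator.

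\begin{assumption}[Latent Markov ignorability]\label{as:model}
$(Y_t,U_{t+1})=\varphi(V_t,U_t,X_t,\varepsilon_t)$ for an unknown function $\varphi$. The error $\varepsilon_t$ has the same distribution for all $t$, is independent of $(\F_t,X_t)$, and is $\F_{t+1}$-measurable.
\end{assumption}

The assumption says nothing about how $X_t$ is generated. The exposure can depend on all past measured and unmeasured variables, in a way that changes over time.

The \emph{kernel} of the model is the collection of $k\times k$ matrices $M_{v,o}$ with entries
\[
M_{v,o}(u',u)=P\{\varphi(v,u,x,\varepsilon_t)=(y,u')\}.
\]
Apart from nonnegativity, its only constraint is $\sum_y\one^\top M_{v,(x,y)}=\one^\top$. We let $L_{v,x}$ be the $m\times k$ matrix with rows $\one^\top M_{v,(x,y)}$, whose columns are the outcome distributions in the $k$ states.

Let $\bar Y_t(\bar x)$ be the potential outcomes in periods $t,\ldots,t+j-1$ when the exposures in these periods are set to $\bar x=(x_1,\ldots,x_j)$. For $w=(o_1,\ldots,o_j)$ with $o_i=(x_i,y_i)$, and $\bar y=(y_1,\ldots,y_j)$, Assumption \ref{as:model} gives
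\begin{equation}\label{eq:g}
P\{\bar Y_t(\bar x)=\bar y\mid\F_t,X_t\}=\one^\top M_{V_t,w}\,e_{U_t},\qquad M_{v,w}=M_{v_j,o_j}\cdots M_{v_1,o_1},
\end{equation}
where $v_1=v$ and $v_{i+1}=v_i*o_i$. The distribution under a dynamic regime is obtained on multiplying by its assignment probabilities. We say that \emph{causal effects are identified} if $P\{\bar Y_1(\bar x)=\bar y\mid V_1\}$, for every $w$ of every length, is the same in all $k$-state models that satisfy Assumption \ref{as:model} and produce the given observed distribution. No rank or positivity condition is imposed on these competing models.

\begin{example}
A physician adjusts a treatment according to an unrecorded assessment of the patient and the symptoms recorded at recent visits. The past outcome $Y_{t-1}$ is not a negative control outcome, because it affects $X_t$. The future exposure $X_{t+1}$ is not a negative control exposure, because it is affected by $Y_t$. Any other entry in the patient's record may also influence the physician. Assumption \ref{as:model} permits all of these effects.
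\end{example}

Although no recorded variable need be a negative control outcome, a function of the exposure and outcome can behave like one. Define
\[
G_v=\{g(x,y):\ L_{v,x}^\top\, g(x,\cdot)\text{ does not depend on }x\}.
\]
If $g\in G_v$, then on $\{V_t=v\}$ the mean $E\{g(O_t)\mid\F_t,X_t\}$ is a function of $U_t$ alone. We call such $g$ a \emph{constructed negative control outcome}. The definition imposes $(a-1)k$ linear constraints on $am$ unknowns, so the dimension of $G_v$ is at least
\[
s=am-(a-1)k .
\]
Constants always belong to $G_v$, and a nonconstant member is guaranteed when $s\ge2$.

\begin{example}\label{ex:binary}
Let $p=0$ and let all variables be binary, with $E(Y_t\mid U_t,X_t=x)=\gamma_x+\lambda_xU_t$ and $\lambda_0\lambda_1\neq0$. For suitable $(\theta_0,\theta_1)$, the function $g(x,y)=xy+(1-x)(\theta_0+\theta_1y)$ has conditional mean $\gamma_1+\lambda_1U_t$ under both exposures. Then $E\{Y_t(1)\}=E\{g(O_t)\}$.

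For this $g$ and each $x$, the mean $E\{g(O_{t+1})\mid H_t,X_t=x\}$ is an affine function of $E(Y_t\mid H_t,X_t=x)$, since both are affine in $E(U_t\mid H_t,X_t=x)$. A wrong value of $(\theta_0,\theta_1)$ adds a term that involves the probability of $X_{t+1}$. If $O_{t-1}$ directly affects $X_{t+1}$, this term can vary with $H_t$ separately and reveal the error.
\end{example}

In general there are two obstacles. The space $G_v$ depends on the unknown kernel. Moreover, $s$ can be as small as two while $k$ is large, and neither the constructed controls nor $Y_t$ need be complete for the confounder. The next section addresses both.

\section{Identification of causal effects with a feedback bridge}
For a two-period function $f(v,o,o')$ we write $f_t=f(V_t,O_t,O_{t+1})$, and we call $f(v,o,\cdot)$ a \emph{section} of $f$. For a three-period function $F(v,o,o',o'')$ we define $F_t$ likewise. Let
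\[
\C_2=\{f:\ f(v,o,\cdot)\in G_{v*o}\text{ for all }v,o\},\qquad
\C_3=\{F:\ F(v,o,o',\cdot)\in G_{(v*o)*o'}\text{ for all }v,o,o'\}.
\]
Because $G_v$ contains the constants, $\C_3$ contains every two-period function. The following decomposition is of the type used for structural nested models \citep{robins94}.

\begin{proposition}\label{prop:dec}
Under Assumption \ref{as:model}, there is a linear map $\Lambda:F\mapsto(A_F,D_F)$ on $\C_3$, determined by the kernel, such that $D_F(v,o,u,0)=0$ and, for all $t$,
\[
E(F_t\mid\F_t,X_t)=A_F(V_t,U_t,X_t)+E\{D_F(V_t,O_t,U_{t+1},X_{t+1})\mid\F_t,X_t\}.
\]
A two-period function $f$ has $D_f=0$ if and only if $f\in\C_2$.
\end{proposition}

The pairs $(A,D)$ with $D(v,o,u,0)=0$ form a space of dimension
\[
d=q^pk\{a+(a-1)q\}.
\]
Hence the map $f\mapsto E(f_4\mid H_4)$ on two-period functions has rank at most $d$. Let $\mathcal R$ be its null space, and let $\widetilde G_{v'}$ be the span of the sections $f(v,o,\cdot)$ with $f\in\mathcal R$ and $v*o=v'$. These spaces are determined by the observed distribution.

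\begin{assumption}[Observed rank]\label{as:rank}
The map $f\mapsto E(f_4\mid H_4)$ has rank $d$, and every $\widetilde G_v$ has dimension $s$.
\end{assumption}

\begin{theorem}\label{thm:id}
Under Assumptions \ref{as:model}--\ref{as:rank}, the following hold.
\begin{enumerate}
\item[(i)] $\widetilde G_v=G_v$ for all $v$, and thus $\C_2$ is identified.
\item[(ii)] There exist a vector $b$ of functions in $\C_2$ with $\one^\top b\equiv1$, and square matrices $B_{v,o}$, such that for all $o=(x,y)$,
\begin{equation}\label{eq:bridge}
E\{I(O_4=o)\,b_5-I(X_4=x)\,B_{V_4,o}\,b_4\mid H_4\}=0 .
\end{equation}
\item[(iii)] For any such solution, any $t\ge1$ and any $w$,
\begin{equation}\label{eq:id}
P\{\bar Y_t(\bar x)=\bar y\mid H_t,X_t\}=E(\one^\top B_{V_t,w}\,b_t\mid H_t,X_t),
\end{equation}
where $B_{v,w}$ is the product formed as in \eqref{eq:g}.
\end{enumerate}
In particular, causal effects are identified by the distribution of $(V_1,O_1,\ldots,O_6)$.
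\end{theorem}

We call $b$ a \emph{feedback bridge}. In \eqref{eq:id} it replaces the unobserved indicator $e_{U_t}$ of \eqref{eq:g}. It combines the current outcome with the constructed controls of the next period, which carry further information about $U_t$ without being distorted by the next exposure. The solution to \eqref{eq:bridge} is not unique, but all solutions give the same effects. Because \eqref{eq:id} conditions on $X_t$, effects on the treated are also identified. No completeness condition on the confounder is assumed; what is needed follows from Assumption \ref{as:rank}.

\section{Sharp conditions for generic identification}
We now ask how often Assumption \ref{as:rank} holds, and whether another method could succeed for a wider range of $(a,m,k)$. Let $\M_\ell$ be the family of stationary models with a positive kernel in which, given $\F_t$, the exposure is drawn with positive probabilities
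\[
\pi(x\mid U_t,O_{t-\ell},\ldots,O_{t-1}).
\]
Let $\M_*$ be the family of six-period models with a positive kernel, an arbitrary positive distribution of $(V_1,U_1)$, and arbitrary positive probabilities $\pi_t(x\mid U_t,H_t)$. Each family is indexed by an open subset of an affine space. A property is \emph{generic} if it holds outside the zero set of a nonzero polynomial, and therefore outside a closed set of Lebesgue measure zero.

These families describe only the true model. The analyst does not know $\ell$, and identification is still required against all $k$-state models that satisfy Assumption \ref{as:model}.

\begin{theorem}\label{thm:main}
For all $a,m,k\ge2$ and $p,\ell\ge0$, causal effects are generically identified in $\M_\ell$ from the distribution of the observed series if and only if
\begin{equation}\label{eq:threshold}
(a-1)k\le am-2
\end{equation}
and $\ell\ge p+2$. More precisely:
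\begin{enumerate}
\item[(i)] If \eqref{eq:threshold} holds, then Assumption \ref{as:rank} holds generically in $\M_\ell$ for each $\ell\ge p+2$, and in $\M_*$. Thus $p+6$ consecutive periods suffice.
\item[(ii)] Suppose \eqref{eq:threshold} fails. Take a generic positive kernel, any positive initial distribution and exposure probabilities, and any finite number of periods. Then every sufficiently close kernel produces the same observed distribution, with the same initial distribution and some exposure mechanism. On a nonempty open subset of $\M_\ell$, this also holds for the infinite series. In either case, even the distribution of $Y_1(x)$ is not identified.
\item[(iii)] If $\ell\le p+1$, then at every model in $\M_\ell$ for which $L_{v,x}$ has two different columns, the distribution of $Y_t(x)$ given $V_t=v$ is not identified from the infinite series, for any $t$.
\end{enumerate}
\end{theorem}

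For a binary exposure, \eqref{eq:threshold} reads $k\le2m-2$. The usual rank condition of proximal inference asks for at least $k$ levels in each of two valid proxies \citep{mgt,shi20}. Here an outcome with about $k/2$ levels suffices, and it may both respond to the exposure and affect it. The number of periods does not grow with $k$ or with the length of the regime.

\begin{example}
With a binary exposure, a binary outcome generically accommodates two confounder states but not three, and a three-level outcome accommodates four but not five. If three binary symptoms are recorded in each period, then $m=8$ and up to $14$ states are allowed. Each symptom may be affected by the exposure. Thus the positive control outcomes of \citet{miao} contribute to point identification without any knowledge of the effect of the exposure on them.
\end{example}

Part (iii) has a simple explanation. The observations in $(V_{t-1},O_{t-1})$ may act on $U_t$, so their direct influence on $X_t$ cannot be separated from their influence through the confounder. One more lag is needed. Models without feedback fall under (iii), and so the time-series design of \citet{miao} is complementary to ours: it draws on prior knowledge that feedback is absent, whereas we use feedback that is present.

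Theorem \ref{thm:id} takes $k$ as given. Generically the data also reveal whether \eqref{eq:threshold} holds and, if it does, the value of $k$.

\begin{proposition}\label{prop:k}
Generically in $\M_*$, and in $\M_\ell$ for $\ell\ge p+2$, the rank of $f\mapsto E(f_4\mid H_4)$ equals $d<q^{p+2}$ if \eqref{eq:threshold} holds, and equals $q^{p+2}$ otherwise.
\end{proposition}

\section{Estimation}
A feedback bridge can be computed by linear algebra. Under Assumptions \ref{as:model}--\ref{as:rank}, let $\N=\{F\in\C_3:E(F_4\mid H_4)=0\}$. For $f\in\C_2$ let $f^+(v,o,o',o'')=f(v*o,o',o'')$ be its shift by one period, and put
\[
\mathcal P=\{f\in\C_2:\ f^+\in\C_2+\N\}.
\]
We regard functions as vectors with the Euclidean norm. Take $b(v,o,o')$ to be the column indexed by $(v,o,o')$ of the orthogonal projector onto $\mathcal P$. Take $B_{v,o}$ to be the matrix of minimum Frobenius norm for which every component of the three-period function
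\begin{equation}\label{eq:res}
I(V_t=v)\{I(O_t=o)\,b_{t+1}-I(X_t=x)\,B_{v,o}\,b_t\}
\end{equation}
lies in $\N$. We show in the Supplementary Material that this is a solution in the sense of Theorem \ref{thm:id}.

Suppose that a single series is observed up to period $n+5$. Let $\bar H_t$ be the $p+3$ observations preceding $X_t$. Let $\widehat EF$ be the vector with entries $n^{-1}\sum_tI(\bar H_t=h)F_t$, where sums run over $t=4,\ldots,n+3$. The estimator has four steps.
\begin{enumerate}
\item Restrict $\widehat E$ to two-period functions, and let $\widehat\sigma$ be its $d$th largest singular value. Let $\widehat{\mathcal R}$ be the orthogonal complement of its leading $d$ right singular vectors.
\item Let $\widehat G_{v'}$ be spanned by the leading $s$ eigenvectors of $\sum gg^\top$. The sum is over the sections $g=f(v,o,\cdot)$ with $v*o=v'$ and $f$ in an orthonormal basis of $\widehat{\mathcal R}$. These spaces define $\widehat\C_2$ and $\widehat\C_3$.
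\item Obtain $\widehat\N\subset\widehat\C_3$ as in Step 1, from the restriction of $\widehat E$ to $\widehat\C_3$.
\item Compute $\widehat b$ and $\widehat B_{v,o}$ from $\widehat\C_2$ and $\widehat\N$ as above, truncating each singular value decomposition at its population rank. These ranks depend only on $(a,m,k,p)$ and are listed in Section \ref{app:est}.
\end{enumerate}
For a sequence $w$, let $\widehat\psi$ be $n^{-1}\sum_t\one^\top\widehat B_{V_t,w}\widehat b_t$, truncated to $[0,1]$. Its target is the counterfactual probability averaged along the series,
\[
\psi_n=n^{-1}\sum_tP\{\bar Y_t(\bar x)=\bar y\mid\F_t\}.
\]
Call a kernel \emph{regular} if the restriction of $\Lambda$ to two-period functions has rank $d$, and for every $v'$ the sections $f(v,o,\cdot)$ of its null elements with $v*o=v'$ span $G_{v'}$. The proofs show that regularity follows from Assumption \ref{as:rank} and is generic under \eqref{eq:threshold}.

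\begin{theorem}\label{thm:est}
Suppose Assumption \ref{as:model} holds with a regular kernel. For each $w$ and $\eta>0$, there is a constant $C$ depending only on the kernel, $w$ and $\eta$ such that
\[
P\big(|\widehat\psi-\psi_n|>Czn^{-1/2},\ \widehat\sigma\ge\eta\big)\le Ce^{-z^2}
\]
for all $n$, all $z>0$, every initial distribution and every exposure mechanism. If the model is in $\M_\ell$ and satisfies Assumption \ref{as:rank}, then $\widehat\sigma$ has a positive limit and $n^{1/2}[\widehat\psi-P\{\bar Y_1(\bar x)=\bar y\}]$ is asymptotically normal with mean zero.
\end{theorem}

The first statement requires neither stationarity nor mixing. The exposure mechanism enters only through the observable quantity $\widehat\sigma$, whose role is similar to that of first-stage strength in an instrumental variable analysis.

\section{Discussion}
We have characterized when an exposure and outcome series generically identifies causal effects under a hidden Markov confounder and an unrestricted exposure mechanism. For study design, the result suggests recording more variables in each period even when none of them can be defended as a negative control, because each one increases $m$ in \eqref{eq:threshold}.

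Subject matter knowledge is still needed to justify Assumption \ref{as:model}. It requires a confounder with finitely many states and a kernel that is stable over time. It is also an exclusion restriction: observations more than $p$ periods old act on the current outcome only through $(V_t,U_t,X_t)$. The distant past therefore serves as a negative control exposure, while the negative control outcome is constructed.

Generic identification does not imply precise estimation. When feedback at lag $p+2$ and beyond is weak, the model is close to those in Theorem \ref{thm:main}(iii), and large samples will be needed. Proposition \ref{prop:k} distinguishes generic models of different sizes, but it does not exclude a nongeneric model with more than $k$ states. We have not addressed efficiency, inference under weak feedback, or continuous confounders.

\appendix
\section{Supplementary material}

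\subsection{Proofs of Proposition \ref{prop:dec} and Theorem \ref{thm:id}}

\begin{proof}[Proof of Proposition \ref{prop:dec}]
Let $F\in\C_3$. By the definition of $G_v$, the mean $E(F_t\mid\F_{t+2},X_{t+2})$ is a function of $(V_t,O_t,O_{t+1},U_{t+2})$ that does not involve $X_{t+2}$. Averaging over $(Y_{t+1},U_{t+2})$ with the kernel gives
\[
E(F_t\mid\F_{t+1},X_{t+1})=Q_F(V_t,O_t,U_{t+1},X_{t+1}),
\]
where $Q_F$ is linear in $F$ and is defined at all arguments by the kernel. Set
\begin{align*}
D_F(v,o,u,x')&=Q_F(v,o,u,x')-Q_F(v,o,u,0),\\
A_F(v,u,x)&=\sum_{y,u'}Q_F\{v,(x,y),u',0\}\,M_{v,(x,y)}(u',u).
\end{align*}
The identity follows by conditioning on $(\F_t,X_t)$. For a two-period function,
\begin{equation}\label{eq:Q}
Q_f(v,o,\cdot,x')=L_{v*o,x'}^\top\, f\{v,o,(x',\cdot)\},
\end{equation}
which proves the last assertion.
\end{proof}

The same construction shows that
\begin{equation}\label{eq:shift}
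Q_{f^+}(v,o,u,x')=A_f(v*o,u,x')\qquad(f\in\C_2).
\end{equation}
Write $\Lambda_2$ for the restriction of $\Lambda$ to two-period functions. We say that the history is \emph{complete} if the map
\begin{equation}\label{eq:complete}
(A,D)\mapsto E\{A(V_4,U_4,X_4)+D(V_4,O_4,U_5,X_5)\mid H_4\}
\end{equation}
is injective on the $d$-dimensional space of pairs.

\begin{proof}[Proof of Theorem \ref{thm:id}]
The map $f\mapsto E(f_4\mid H_4)$ is $\Lambda_2$ followed by \eqref{eq:complete}. Its rank is $d$, so $\Lambda_2$ is onto and the history is complete. Consequently, for $F\in\C_3$, we have $E(F_4\mid H_4)=0$ if and only if $\Lambda F=0$.

(i) If $f\in\mathcal R$, then $D_f=0$ and $f\in\C_2$. Hence $\widetilde G_v\subset G_v$. Since $\Lambda_2$ is onto, \eqref{eq:Q} shows that the contrast map
\begin{equation}\label{eq:contrast}
g\mapsto\{L_{v,x}^\top g(x,\cdot)-L_{v,0}^\top g(0,\cdot)\}_{x\neq0}
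\end{equation}
from $\R^q$ to $\R^{(a-1)k}$ is onto for every $v$. Its null space $G_v$ therefore has dimension $s$, and $\widetilde G_v=G_v$. In particular the kernel is regular.

(ii) For $u<k$, choose a two-period function $b^{(u)}$ with $D=0$ and $A(v,u',x)=I(u'=u)$. Let $b^{(k)}=1-\sum_{u<k}b^{(u)}$. The resulting vector has components in $\C_2$ and satisfies $A_b(v,u,x)=e_u$. With $B_{v,o}=M_{v,o}$, equation \eqref{eq:shift} shows that the function \eqref{eq:res} has $D=0$ and $A=0$. This gives \eqref{eq:bridge}.

(iii) Take any solution, and let $S_{v,x}$ be the matrix with columns $A_b(v,u,x)$, $u=1,\ldots,k$. The components of \eqref{eq:res} lie in $\C_3$ and, at $t=4$, have mean zero given $H_4$. Hence $\Lambda$ annihilates them. By \eqref{eq:shift} and $D_b=0$, the equation $D=0$ reads $S_{v*o,x'}=S_{v*o,0}$ for all $x'$. Every value of $V_t$ has the form $v*o$, so $S_{v,x}=S_v$ does not depend on $x$. The equation $A=0$ then reads
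\begin{equation}\label{eq:inter}
S_{v*o}M_{v,o}=B_{v,o}S_v .
\end{equation}
Also $\one^\top S_v=\one^\top$, because $\one^\top b\equiv1$. Iterating \eqref{eq:inter} gives $\one^\top B_{v,w}S_v=\one^\top M_{v,w}$. By Proposition \ref{prop:dec}, $E(b_t\mid\F_t,X_t)=S_{V_t}e_{U_t}$ for every $t$. Therefore
\begin{equation}\label{eq:latentid}
E(\one^\top B_{V_t,w}b_t\mid\F_t,X_t)=\one^\top M_{V_t,w}e_{U_t},
\end{equation}
and \eqref{eq:id} follows from \eqref{eq:g}.

Finally, any $k$-state model with the same distribution of $(V_1,O_1,\ldots,O_6)$ also satisfies Assumption \ref{as:rank}. It has the same $\C_2$ and the same solutions to \eqref{eq:bridge}, and thus the same causal effects.
\end{proof}

\subsection{Two lemmas on generic models}
In each family, the joint probabilities of finitely many periods are rational functions of the parameters, with nonvanishing denominators. For $\M_\ell$ this holds because the stationary distribution of an irreducible finite chain is rational in its transition probabilities. A matrix with such entries has full rank generically as soon as it has full rank at one point. If its entries are polynomials in the kernel, that point may be any real array with $\sum_y\one^\top M_{v,(x,y)}=\one^\top$, positive or not. Finitely many generic properties hold together generically.

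\begin{lemma}\label{lem:kernel}
If \eqref{eq:threshold} holds, then $k\le2m-2$ and a generic kernel is regular. If \eqref{eq:threshold} fails, then for a generic kernel every $G_v$ consists of the constants.
\end{lemma}

\begin{proof}
The examples below do not depend on $v$, which we omit from $L$, $M$ and $G$.

Suppose \eqref{eq:threshold} holds. Since $(a-1)(2m-2)-(am-2)=(a-2)(m-2)\ge0$, we have $k\le2m-2$. Fix an outcome level $y_0$. We claim that, generically, $\Lambda_2$ maps the functions whose sections vanish at all $o=(x,y_0)$ onto the pairs $(A,D)$ whose $D$ vanishes at all such $o$. This is a full-rank condition on a polynomial matrix, so one real example suffices.

By \eqref{eq:threshold} and $k\ge2$, we have $a\max(k-m,0)\le k-2$. Choose linearly independent subspaces $K_0,\ldots,K_{a-1}$ of $\one^\perp\subset\R^k$, each of dimension $\max(k-m,0)$. Some vector $c$ that is not a multiple of $\one$ is orthogonal to all of them. Choose $L_x$ with rows that span $K_x^\perp$ and sum to $\one^\top$.

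The transpose of \eqref{eq:contrast} sends $(\beta_x)_{x\ne0}$ to $(L_x\beta_x)_x$, where $\beta_0=-\sum_{x\ne0}\beta_x$. It is injective because the null spaces $K_x$ are independent. Hence \eqref{eq:contrast} is onto, and any permitted $D$ can be attained. Both $\one$ and $c$ lie in every $K_x^\perp$, so each is the common value of $L_x^\top g(x,\cdot)$ for some $g\in G$.

Now choose $M_{(x,y)}$ with $\one^\top M_{(x,y)}$ equal to row $y$ of $L_x$. The rows $c^\top M_{(x,y)}$ are still free. For each $x$, choose them so that
\[
\{\one^\top M_{(x,y)},\ c^\top M_{(x,y)}:\ y\ne y_0\}
\]
spans $\R^k$. This is possible for $k<m$ because there are $m-1$ free rows. It is possible for $k\ge m$ because the $m-1$ prescribed rows are then independent and $k\le2m-2$. Adding members of $G$ to the sections with $y\ne y_0$ leaves $D$ unchanged and can change $A(v,\cdot,x)$ by any vector in this span. This proves the claim.

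Generically the claim holds for all $y_0$. Using two values of $y_0$ shows that $\Lambda_2$ is onto. Given $v$, $o=(x,y_0)$ and $g\in G_{v*o}$, let $f$ have section $g$ at $(v,o)$ and zero sections elsewhere. Then $D_f=0$. By the claim, some $f'$ whose section at $(v,o)$ vanishes has $\Lambda f'=\Lambda f$. The null element $f-f'$ has section $g$ at $(v,o)$. Thus the kernel is regular.

Suppose \eqref{eq:threshold} fails. Then $a(k-m)\ge k-1$, and in particular $k>m$. Choose subspaces $K_x\subset\one^\perp$ of dimension $k-m$ whose sum is $\one^\perp$, and choose $L_x$ as before. For $g\in G$, the common vector $L_x^\top g(x,\cdot)$ is orthogonal to every $K_x$, so it equals $\lambda\one$ for some $\lambda$. The rows of $L_x$ are independent and sum to $\one^\top$, so $g\equiv\lambda$. Thus \eqref{eq:contrast} attains its largest possible rank $q-1$ at this example, and hence generically.
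\end{proof}

For a value $h$ of $H_t$ that ends in $v$, define the vectors
\[
\alpha(h)=P(H_t=h,U_t=\cdot),\qquad \beta(h,x)=P(H_t=h,U_t=\cdot,X_t=x).
\]
With $ho$ denoting concatenation, they satisfy
\begin{equation}\label{eq:flow}
\sum_x\beta(h,x)=\alpha(h),\qquad\alpha(ho)=M_{v,o}\beta(h,x).
\end{equation}
Conversely, positive vectors that satisfy \eqref{eq:flow}, starting from a probability distribution of $(V_1,U_1)$, arise from the model with exposure probabilities $\beta(h,x)_u/\alpha(h)_u$.

\begin{lemma}\label{lem:complete}
If $k\le q$, the history is generically complete in $\M_\ell$ for each $\ell\ge p+2$, and in $\M_*$.
\end{lemma}

\begin{proof}
The value of \eqref{eq:complete} at $h$, multiplied by $P(H_4=h)$, is the inner product of $\{A(v,\cdot),D(v,\cdot)\}$ with
\[
\rho(h)=\big[\{\beta(h,x)\}_x,\ \{\beta(ho,x')\}_{o,\,x'\ne0}\big].
\]
We must show that, for each $v$, these vectors span their ambient space as $h=(o_1,o_2,o_3,v)$ varies. It suffices to do so in $\M_{p+2}$. Indeed, a member of $\M_{p+2}$ belongs to $\M_\ell$ for larger $\ell$, and by \eqref{eq:flow} it induces a member of $\M_*$ with the same $\beta$.

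Let $\Pi(\omega;x)$ be the diagonal matrix with entries $\pi(x\mid u,\omega)$. In $\M_{p+2}$,
\begin{equation}\label{eq:two}
\beta(h,x)=\Pi(o_2,o_3,v;x)\,\alpha(h),\qquad
\beta(ho,x')=\Pi(o_3,v,o;x')\,M_{v,o}\,\beta(h,x).
\end{equation}
Fix $v$ and a reference observation $o_*$. All $M_{v,o}$ are generically invertible, as one sees by taking each to be $1/m$ times the identity. The following three properties are also generic.

(P1) \emph{For each $(o_2,o_3)$, the vectors $\alpha(h)$ span $\R^k$ as $o_1$ varies.} For an example, let $\pi$ be uniform and let $j$ map the $q$ observations onto $\{1,\ldots,k\}$. Take positive invertible matrices $M_{v,o}=M_o$ close to $m^{-1}e_{j(o)}\one^\top$. Then $\alpha(h)$ is an invertible matrix not depending on $o_1$, applied to $M_{o_1}\mu$, where $\mu$ is the stationary distribution of $U_t$. The vector $M_{o_1}\mu$ is close to $m^{-1}e_{j(o_1)}$.

(P2) \emph{For each $(u,o_3)$, the vectors $\pi(\cdot\mid u,o_2,o_3,v)$ span $\R^a$ as $o_2$ varies.} These are $q\ge a$ freely chosen probability vectors.

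(P3) \emph{For each $x$, the matrix with blocks}
\[
[\Pi\{o_3,v,(x,y);x'\}-\Pi\{o_*,v,(x,y);x'\}]\,M_{v,(x,y)},
\]
\emph{with block rows $(y,x')$, $x'\ne0$, and block columns $o_3\ne o_*$, has full row rank.} For an example, note that $m(a-1)\le q-1$, and assign a different $o_3\ne o_*$ to each $(y,x')$. Starting from uniform $\pi$, move a small mass $\delta$ from level $0$ to level $x'$ in $\pi\{\cdot\mid u,o_3,v,(x,y)\}$ for each assigned triple and every $u$. The matrix then has a square block-diagonal submatrix with invertible blocks $\delta M_{v,(x,y)}$ that uses all of its rows.

Suppose (P1)--(P3) hold. For fixed $(o_2,o_3)$, \eqref{eq:two} expresses $\rho(h)$ as a linear function of $\alpha(h)$. By (P1), the span of the $\rho(h)$ contains the value of this function at every $e_u$. Combining these values over $o_2$ and using (P2), the span contains
\[
\big[(\beta_x)_x,\ \{\Pi(o_3,v,o;x')M_{v,o}\beta_x\}_{o=(x,y),\,x'\ne0}\big]
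\]
for every $o_3$ and arbitrary vectors $\beta_0,\ldots,\beta_{a-1}\in\R^k$. Subtract the same vector with $o_3=o_*$. By (P3), the differences span all vectors whose first component is zero. Since the first component is also arbitrary, the span is the whole space.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Proposition \ref{prop:k}}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By Lemma \ref{lem:kernel}, $k\le2m-2\le q$. By the two lemmas, generically the kernel is regular and the history is complete. Then $f\mapsto E(f_4\mid H_4)$ has rank $d$ and the same null space as $\Lambda_2$, so $\widetilde G_v=G_v$. The dimension of $G_v$ is $s$ because \eqref{eq:contrast} is onto. This is Assumption \ref{as:rank}, and Theorem \ref{thm:id} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Consider the linear map
\[
\Gamma_v:(\beta_x)_x\mapsto\Big\{\sum_x\beta_x,\ (L_{v,x}\beta_x)_x\Big\}
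\]
into $\mathcal W=\{(\alpha,r)\in\R^k\times\R^q:\one^\top\alpha=\one^\top r\}$. A vector $(c,g)$ is orthogonal to its range exactly when $L_{v,x}^\top g(x,\cdot)=-c$ for all $x$. For a generic kernel, Lemma \ref{lem:kernel} shows that these vectors form a one-dimensional space. Hence $\Gamma_v$ maps onto $\mathcal W$. The same holds for the map $\Gamma'_v$ of any kernel $M'$ within a small distance $\delta$ of $M$. Because the rank is constant, the Moore--Penrose inverses satisfy $(\Gamma'_v)^\dagger=\Gamma_v^\dagger+O(\delta)$.

In this part of the proof, divide $\alpha(h)$ and $\beta(h)=\{\beta(h,x)\}_x$ by $P(H_t=h)$. Let $r(h)=P(O_t=\cdot\mid H_t=h)$, so that $\Gamma_v\beta(h)=\{\alpha(h),r(h)\}$. Start with $\alpha'=\alpha$ at $t=1$ and define recursively
\begin{align*}
\beta'(h)&=\beta(h)+(\Gamma'_v)^\dagger\big[\{\alpha'(h),r(h)\}-\Gamma'_v\beta(h)\big],\\
\alpha'(ho)&=M'_{v,o}\beta'(h,x)/r_o(h).
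\end{align*}
By induction, $\one^\top\alpha'(h)=1$ and $\Gamma'_v\beta'(h)=\{\alpha'(h),r(h)\}$. If all $\beta'(h)$ are positive, the kernel $M'$ with exposure probabilities $\beta'(h,x)_u/\alpha'(h)_u$ therefore has the same conditional distributions $r(h)$ as the true model. For finitely many periods, positivity holds for small $\delta$ by continuity.

For the infinite series, take a model in $\M_\ell$. The entries of $\beta(h)$ are at least the smallest exposure probability times the smallest entry of the kernel. The entries of $r(h)$ are likewise bounded below uniformly in $h$. Put $\Delta(h)=\alpha'(h)-\alpha(h)\in\one^\perp$. As long as $\alpha'(h)$ is a probability vector,
\begin{align*}
\beta'(h)-\beta(h)&=\Gamma_v^\dagger\{\Delta(h),0\}+O(\delta),\\
\Delta(ho)&=M_{v,o}\big[\Gamma_v^\dagger\{\Delta(h),0\}\big]_x/r_o(h)+O(\delta),
\end{align*}
uniformly in $h$. Note that $L_{v,x}[\Gamma_v^\dagger(\Delta,0)]_x=0$ for every $\Delta\in\one^\perp$.

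Choose generic positive matrices $L_{v,x}$, and let $U_{t+1}$ be uniform and independent of everything that precedes it. The maps $\Gamma_v$ are onto, since they depend only on the $L_{v,x}$. Every row of $M_{v,o}$ is $1/k$ times row $y$ of $L_{v,x}$, so the leading term of $\Delta(ho)$ vanishes. By continuity, for all models in a neighborhood of this one,
\[
\|\Delta(ho)\|\le\|\Delta(h)\|/2+C\delta .
\]
For small $\delta$, induction gives $\|\Delta(h)\|\le2C\delta$ and $\beta'(h)>0$ for all $h$. Thus the entire observed series has the same distribution under $M'$.

Finally, the distribution of $Y_1(x)$ given $V_1=v$ is $L_{v,x}\alpha(v)$. Moving a small amount of kernel mass from one outcome level to another changes it, and changes the marginal distribution of $Y_1(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
We return to the unnormalized vectors in \eqref{eq:flow}. Suppose $L_{v_0,x_0}$ has two different columns, and choose $\zeta$ with $\one^\top\zeta=0$ and $L_{v_0,x_0}\zeta\ne0$. Since $\ell\le p+1$, we have $\beta(ho,x')=\Pi(v,o;x')\alpha(ho)$ for diagonal matrices $\Pi(v,o;x')$ whose sum over $x'$ is the identity matrix $I_k$. Define
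\[
J_x=I_k+\delta\,I(x\ne x_0)\,\zeta\one^\top,\qquad
\bar J_{v,o}=\sum_{x'}J_{x'}\Pi(v,o;x'),
\]
and
\[
M'_{v,o}=\bar J_{v,o}M_{v,o}J_x^{-1},\qquad\beta'(h,x)=J_x\beta(h,x),\qquad\alpha'(h)=\sum_x\beta'(h,x).
\]
We have $\one^\top J_x=\one^\top\bar J_{v,o}=\one^\top$, so $M'$ is a positive kernel for small $\delta$. The entries of $\beta(h,x)/\{\one^\top\beta(h,x)\}$ are bounded below uniformly in $h$, so all $\beta'(h,x)$ are positive for small $\delta$. Moreover,
\[
\alpha'(ho)=\bar J_{v,o}\alpha(ho)=\bar J_{v,o}M_{v,o}\beta(h,x)=M'_{v,o}\beta'(h,x).
\]
Thus \eqref{eq:flow} holds, and the primed quantities define a model. It has the same observed distribution, because $\one^\top\alpha'(h)=\one^\top\alpha(h)$ for all $h$. The vector $P\{Y_t(x_0)=\cdot,V_t=v_0\}$ is the sum of $L_{v_0,x_0}\alpha(h)$ over the values of $H_t$ that end in $v_0$. In the primed model it changes by
\[
\delta\,P(V_t=v_0,X_t\ne x_0)\,L_{v_0,x_0}\zeta\ne0 .
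\]
This proves (iii). Parts (ii) and (iii) each give a nonempty open subset of $\M_\ell$ on which the infinite series does not identify causal effects. Together with (i), this proves the equivalence in the theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:k}]
Under \eqref{eq:threshold}, the rank is generically $d$ by Theorem \ref{thm:main}(i), and
\[
d/q^p=ak+q(a-1)k\le a(2m-2)+q(q-2)<q^2 .
\]
Next let $k$ be the smallest integer that violates \eqref{eq:threshold}. Then $k\le q-1$, so generically the history is complete and each $G_v$ consists of the constants. If $E(f_4\mid H_4)=0$, then $D_f=0$, so the sections of $f$ are constant and $f(v,o,o')=g_v(o)$. The equation $A_f=0$ says that $L_{v,x}^\top g_v(x,\cdot)=0$ for all $x$. Hence $g_v\in G_v$ is a constant, and this constant is zero. The rank is therefore $q^{p+2}$. For larger $k$, split a state of such a model into identical copies. The observed distribution is unchanged, so full rank is attained at one point and hence generically.
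\end{proof}

\subsection{Proof of Theorem \ref{thm:est}}\label{app:est}
Here $\mathcal R$ and $\N$ denote the null spaces of $\Lambda_2$ and $\Lambda$. They depend only on the kernel and have codimension $d$ in the respective domains. Under Assumption \ref{as:rank} they agree with the earlier definitions.

We first verify the population construction and record its ranks. The map $\Lambda$ sends $\C_2$ onto the pairs $(A,0)$. Hence $\C_2+\N=\{F\in\C_3:D_F=0\}$. This space is the range of the sum of the projectors onto $\C_2$ and $\N$, a matrix of rank $sq^{p+2}-d+q^pak$. By \eqref{eq:shift}, $\mathcal P$ consists of the $f\in\C_2$ for which $A_f$ does not depend on $x$. It is the common null space of the residual of $f$ from $\C_2$ and the residual of $f^+$ from $\C_2+\N$, and its dimension is $sq^{p+1}-q^p(a-1)k$.

The components of $b$ span $\mathcal P$, and they sum to one because $\mathcal P$ contains the constants. Thus $A_b(v,u,x)=S_ve_u$ with $S_v$ of rank $k$. The components of \eqref{eq:res} lie in $\N$ exactly when \eqref{eq:inter} holds, which is solved by $S_{v*o}M_{v,o}S_v^\dagger$. After projection onto the orthogonal complement of $\N$, finding $B_{v,o}$ is therefore a consistent least squares problem whose design matrix has rank $k$. Equation \eqref{eq:latentid} follows as before.

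Near a matrix of rank $j$, the projectors onto the leading $j$ singular subspaces and the Moore--Penrose inverse truncated at rank $j$ are smooth functions of the matrix. Hence Step 4 is a smooth function of the projectors onto $\widehat\C_2$ and $\widehat\N$ near their population values.

Put $\epsilon=zn^{-1/2}$. All constants below depend only on the kernel, $w$ and $\eta$. Since $|\widehat\psi-\psi_n|\le1$, we may assume that $\epsilon$ is below a small constant. Suppose $\xi_t$ is bounded and $\F_{t+3}$-measurable, with $E(\xi_t\mid\F_t)=0$. Each residue class of $t$ modulo three gives a martingale difference sequence. By the Azuma--Hoeffding inequality, $|n^{-1}\sum_t\xi_t|=O(\epsilon)$ outside an event of probability at most $6e^{-z^2}$.

By Proposition \ref{prop:dec}, this applies to $I(\bar H_t=h)F_t$ for each $h$ and each $F$ in a basis of $\N$. By \eqref{eq:latentid}, it applies to $\one^\top B_{V_t,w}b_t-\one^\top M_{V_t,w}e_{U_t}$. Thus, outside an event of probability at most $Ce^{-z^2}$,
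\begin{equation}\label{eq:azuma}
\|\widehat EF\|\le C\epsilon\|F\|\quad(F\in\N),\qquad
\Big|n^{-1}\sum_t\one^\top B_{V_t,w}b_t-\psi_n\Big|\le C\epsilon .
\end{equation}

Suppose that \eqref{eq:azuma} holds and $\widehat\sigma\ge\eta$. A unit vector in $\mathcal R\subset\N$ has a component of norm $O(\epsilon)$ along the leading $d$ right singular vectors in Step 1. Since $\widehat{\mathcal R}$ and $\mathcal R$ have the same dimension, their projectors differ by $O(\epsilon)$. The matrix in Step 2 is linear in this projector, and by regularity its population value has range $G_{v'}$, of dimension $s$. Hence the projectors onto $\widehat G_{v'}$, $\widehat\C_2$ and $\widehat\C_3$ have errors $O(\epsilon)$.

The operator $\widehat E$ is bounded and $\C_3$ contains all two-period functions. Therefore the $d$th singular value of $\widehat E$ on $\widehat\C_3$ is bounded below by a positive constant. By \eqref{eq:azuma}, $\widehat E$ has norm $O(\epsilon)$ on the projection of $\N$ onto $\widehat\C_3$, which has codimension $d$ there. The argument used for $\mathcal R$ shows that the projector onto $\widehat\N$ has error $O(\epsilon)$. Smoothness of Step 4 gives $\widehat b-b=O(\epsilon)$ and $\widehat B_{v,o}-B_{v,o}=O(\epsilon)$. With \eqref{eq:azuma}, this proves the first assertion.

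In $\M_\ell$, the frequencies of the blocks $(\bar H_t,O_t,O_{t+1},O_{t+2})$ are averages of functions of an irreducible finite Markov chain. They therefore obey the law of large numbers and the central limit theorem. Under Assumption \ref{as:rank}, the limit of $\widehat\sigma$ is positive, and every truncation in the algorithm is made at the rank of the limiting matrix. Hence $\widehat\psi$ is a smooth function of the frequencies near their limit. By \eqref{eq:id} and stationarity, its value at the limit is $P\{\bar Y_1(\bar x)=\bar y\}\in(0,1)$. The delta method completes the proof. \qed

\end{document}
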